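\documentclass[12pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{de}[equation]{Definition}
\newtheorem{fait}[equation]{Fact}
\newtheorem{exemple}[equation]{Example}

\newcommand{\G}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
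\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Brauer trees and the principal block of a $p$-adic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the principal $\ell$-block of a split adjoint $p$-adic group of any type when the order of $q$ modulo $\ell$ is the Coxeter number. Modulo $\ell$, the block differs from a product of affine Hecke algebras at a single point of its centre. At that point it is Morita equivalent to an explicit order, obtained from the Brauer tree of the finite reductive group by replacing each branch with a cube. This gives the simple modules and the decomposition numbers at that point. We also realize this order by coherent sheaves on the stack of Langlands parameters, with integral coefficients.
\end{abstract}

\section*{Introduction}

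Let $\G$ be a split simple group of adjoint type, with rank $r$ and Coxeter number $h$. Let $\mathfrak F$ be a non-archimedean local field with residue field $\mathbb F_q$. We consider the finite group $G=\G(\mathbb F_q)$, the $p$-adic group $\cG=\G(\mathfrak F)$, and a prime $\ell$ such that $q$ has order $h$ modulo $\ell$. Coefficients are taken in a large $\ell$-modular system $(K,\Lambda,k)$.

For the finite group, the principal block is well understood. Hiss, L\"ubeck and Malle \cite{HLM} predicted its Brauer tree from Lusztig's computation of the cohomology of Coxeter varieties \cite{Lu1}. Dudas \cite{Du} proved their prediction and found the planar embedding, assuming that this cohomology has no torsion. Dudas and Rouquier \cite{DR} then obtained the tree unconditionally.

For the $p$-adic group such a prime is not banal, and representations are no longer controlled by their Iwahori-fixed vectors. For general linear groups, the simple modules are known from the work of Vign\'eras \cite{Vi2}, the Coxeter case was studied by Dat \cite{Da2} and Paige \cite{Pa}, and the centre was described by Helm \cite{He}. For other groups there are results on the partition into blocks \cite{La}, and Zhu \cite{Zh2} has related unipotent representations over $\overline{\mathbb F}_\ell$ to coherent sheaves. These results do not list the decomposition numbers, nor do they give the Morita type of a block over $\Lambda$. We determine both in the Coxeter case.

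The answer is read from the affine Dynkin diagram of the dual group $\widehat\G$. Let $n_0=1,n_1,\dots,n_r$ be its marks. For $\theta\in\mathbb Q/\Z$ we set
$$\Delta_\theta=\{i\mid n_i\theta=0\},\qquad \Theta=\{\theta\mid\Delta_\theta\neq\varnothing\},\qquad \bL=\Lambda/(q^h-1).$$
The set $\Theta$ labels the branches of the Brauer tree in their cyclic order, and the branch $\theta$ has $|\Delta_\theta|$ vertices. Let
$$R_\theta=\Lambda[[u_i\mid i\in\Delta_\theta]]\big/\big(\textstyle\sum u_i-(q^h-1)\big).$$
Let $\mathscr C_\theta$ be the ring of matrices over $R_\theta$, indexed by the non-empty subsets of $\Delta_\theta$, whose $(I',I)$-entry is divisible by $\prod_{i\in I\smallsetminus I'}u_i$. Finally, let $\mathscr N$ be the quotient of the basic algebra of the principal block of $\Lambda G$ which is afforded by the exceptional characters. There are natural surjections $\mathscr C_\theta\to\bL$ and $\mathscr N\to\bL^\Theta$.

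\begin{thmA}
Let $\mathfrak m$ be the maximal ideal of the centre of the principal block of $\cG$ which annihilates the trivial $k\cG$-module. The completion of the block at $\mathfrak m$ is Morita equivalent to the fibre product
$$\mathscr B=\Big(\prod_{\theta\in\Theta}\mathscr C_\theta\Big)\times_{\bL^\Theta}\mathscr N.$$
At every other maximal ideal containing $\ell$, the block is Morita equivalent to a localization of an affine Hecke algebra.
\end{thmA}

\noindent The block is described before completion in Theorem \ref{global}. We draw the following consequences.
\begin{itemize}
\item The simple modules at $\mathfrak m$ correspond to the pairs $(\theta,I)$ with $\varnothing\ne I\subset\Delta_\theta$. Thus they are the vertices of a family of cubes, with one vertex removed from each cube. There are $568$ of them in type $E_8$.
\item The reduction of an irreducible integral representation lying over $\mathfrak m$ is multiplicity-free. It is either the sum of the vertices of a face, or the sum of the top vertices of all the cubes (Theorem \ref{decomp}).
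\item The integral Bernstein centre of the block is an explicit fibre product (Corollary \ref{centre}).
\end{itemize}

The marks of $\widehat\G$ enter the proof of Theorem A only through an inspection of Lusztig's tables. Our second result accounts for them. It has the form predicted by the categorical Langlands conjectures \cite{FS,Zh1}.

\begin{thmB}
On the formal completion of the stack of Langlands parameters over $\Lambda$ at the parameter of the trivial $k\cG$-module, there is an explicit Cohen--Macaulay sheaf $\mathscr F$ such that $\End(\mathscr F)\simeq\mathscr B$ and $\Ext^{>0}(\mathscr F,\mathscr F)=0$. In particular, the perfect complexes of the completed block embed fully faithfully into the derived category of coherent sheaves.
\end{thmB}

Our results have two limitations. They concern the Coxeter primes only: for most other primes the decomposition numbers are unknown already for $G$, in spite of recent progress on their genericity and on Brou\'e's conjecture \cite{Et1,Et2}. Moreover, we do not prove that the embedding of Theorem B agrees with the functors considered in \cite{FS,Zh2}.

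The paper has four parts. Section 1 contains the general tools, on depth zero representations and on affine Hecke algebras. In Section 2 we recall the Brauer tree and study the Hecke algebra attached to each branch. Theorem A and its consequences are proved in Section 3, and Theorem B in Section 4.

\section{Preliminaries}

Since $h$ divides $\ell-1$, we have $\ell>h$. In particular $\ell$ is very good and does not divide the order of the Weyl group. We assume that $K$ contains $\sqrt q$ and splits the finite groups that occur below.

\subsection{Cubical orders}

Let $\Delta$ be a non-empty finite set. A \emph{frame} of a complete local $\Lambda$-algebra $R$ is a family $(u_i)_{i\in\Delta}$ which gives a presentation $R=\Lambda[[u_i]]/(\rho)$ with two properties: the constant term of $\rho$ generates $(q^h-1)\Lambda$, and the coefficient of each $u_i$ in $\rho$ is a unit. Multiplying the $u_i$ by units yields another frame.

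For $A\subset\Delta$ put $u_A=\prod_{i\in A}u_i$. The \emph{cubical order} of the frame is the ring of matrices over $R$, indexed by the non-empty subsets of $\Delta$, whose $(I',I)$-entry lies in $u_{I\smallsetminus I'}R$. Reducing the $(\Delta,\Delta)$-entry modulo the $u_i$ defines a ring homomorphism onto $\bL$.

\begin{lem}\label{frame}
Up to isomorphism, the cubical order and its map to $\bL$ depend only on $|\Delta|$.
\end{lem}

\begin{proof}
After multiplying $\rho$ by a unit of $\Lambda$, we can write $\rho=(q^h-1)-\sum v_iu_i$ with invertible power series $v_i$. Replacing $u_i$ by $v_iu_i$ does not change the order.
\end{proof}

\subsection{Representations of depth zero}

For a facet $x$ of the building, let $\cG_x$ be the parahoric subgroup, $\cG_x^+$ its pro-$p$ radical and $G_x=\cG_x/\cG_x^+$. The smooth $\Lambda\cG$-modules of depth zero form a direct factor of the category of all smooth modules. This factor is generated by the finitely generated projective modules $\ind_{\cG_x}^{\cG}P$, where $x$ is a vertex and $P$ is an indecomposable projective $\Lambda G_x$-module \cite{Vi1,Da1}.

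Since $\G$ is adjoint, the hyperspecial vertices are all conjugate, and the stabilizer $\cK$ of the standard one is a parahoric subgroup with quotient $G$. For any other facet, the degrees of the Weyl group of $G_x$ are smaller than $h$, so that $G_x$ is an $\ell'$-group. We write $\ind$ for $\ind_\cK^\cG$.

Let $\kappa$ and $\kappa'$ be irreducible cuspidal characters of $G_x$ and $G_y$. They are \emph{associate} if, after conjugation, $x$ and $y$ span the same affine subspace of an apartment and $\kappa=\kappa'$. By \cite{Mo,MP}, non-associate characters induce representations of $\cG$ over $K$ with no non-zero morphism between them.

\begin{lem}\label{assoc}
Assume that $G_x$ is an $\ell'$-group. Lattices affording associate cuspidal characters of $G_x$ and $G_y$ induce isomorphic $\Lambda\cG$-modules.
\end{lem}

\begin{proof}
The lattices are unique up to isomorphism. By following a gallery in the affine subspace, we may assume that $x$ and $y$ have a common face $v$. They then define two parabolic subgroups of $G_v$ with a common Levi complement. Harish-Chandra induction over $\Lambda$ is independent of the parabolic subgroup \cite{HL}, and the result follows.
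\end{proof}

\begin{lem}\label{mackey}
Let $P$ and $P'$ be $\Lambda G$-lattices. Every morphism $\ind P\to\ind P'$ is the sum of a morphism induced from $G$ and of compositions
$$\ind P\longrightarrow\ind \mathrm R_L^G{}^*\mathrm R_L^GP\longrightarrow\ind \mathrm R_L^G{}^*\mathrm R_L^GP'\longrightarrow\ind P',$$
where $L$ is a proper Levi subgroup and the outer maps are induced from $G$. Only those $L$ with $\Hom_L({}^*\mathrm R_L^GP,{}^*\mathrm R_L^GP')\neq0$ are needed.
\end{lem}

\begin{proof}
By the Mackey formula and the Cartan decomposition, the morphisms are spanned by the compositions
$$\ind P\longrightarrow\ind_{\mathcal J}^\cG P\stackrel{f}{\longrightarrow}\ind_{\mathcal J}^\cG{}^gP'\longrightarrow\ind P'.$$
Here $g$ is the value of a cocharacter at a uniformizer, $\mathcal J=\cK\cap{}^g\cK$ and $f\in\Hom_{\mathcal J}(P,{}^gP')$.

Assume that $g\ne1$. The images of $\mathcal J$ and of $g^{-1}\mathcal Jg$ in $G$ are opposite proper parabolic subgroups $LV$ and $LV^-$. The subgroup $\mathcal J\cap{}^g\cK^+$ acts trivially on ${}^gP'$ and maps onto $V$, so $f$ factors through the coinvariants $P_V$. By symmetry, its image lies in the invariants of $V^-$. Thus $f$ comes from a morphism of $L$-modules between the Harish-Chandra restrictions. Finally, the map $\ind P\to\ind_{\mathcal J}^\cG P_V$ factors through $\ind_{\mathcal J\cK^+}^\cG P_V$ by the unit of adjunction, and the same argument applies to the last map.
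\end{proof}

\subsection{Affine Hecke algebras}\label{hecke}

\noindent\thesubsection.1. \textbf{Bernstein's presentation.} Let $\Phi$ be an irreducible root system of rank $m\geq1$ with Weyl group $W$, and let $X$ be a lattice between its root and weight lattices. Let $\cH$ be the affine Hecke algebra of $W\ltimes X$ over $\Lambda$ with labels $L,L^*:\Phi\to\mathbb N$, as in \cite{Lu2}. For a simple root $\alpha$ with reflection $s$, we have $(T_s+1)(T_s-q^{L(\alpha)})=0$.

The algebra $\cH$ is the tensor product of $\Lambda[X]=\bigoplus\Lambda Y^x$ and of the finite Hecke algebra $H$. Its centre is $Z=\Lambda[X]^W$. With $a=(L+L^*)/2$ and $b=(L-L^*)/2$, put
$$c_\beta=\frac{(q^{a(\beta)}Y^\beta-1)(q^{b(\beta)}Y^\beta+1)}{Y^{2\beta}-1}.$$
The common factor is cancelled when $b(\beta)=0$. By \cite[\S5]{Lu2}, $\cH$ embeds into the skew group ring $\bigoplus_{w\in W}\operatorname{Frac}(\Lambda[X])\,\iota_w$, in such a way that
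\begin{equation}\label{bern}
T_s+1=(\iota_s+1)\,c_\alpha .
\end{equation}

\medskip
\noindent\thesubsection.2. \textbf{An enlargement of $\cH$.} Let $T_w\mapsto q_w$ be the index character. We set
$$\e=\sum_{w\in W}(-1)^{l(w)}q_w^{-1}T_w,\qquad p_W=\sum_{w\in W}q_w^{-1},\qquad \varepsilon=\e/p_W .$$
Thus $\varepsilon\in KH$ is the idempotent of the sign character. By Bernstein's presentation, the elements $y\in\cH$ such that $T_sy=yT_s=-y$ for all simple reflections $s\in W$ form the module $Z\e$. Hence $\e\cH\e=J\e$ for an ideal $J$ of $Z$. We define
$$\mathscr S=\begin{pmatrix}\cH&\cH\e\\ \varepsilon\cH&Z\varepsilon\end{pmatrix}.$$
This is a ring, and its quotient by the ideal generated by the upper left corner is $Z/J$.

\begin{lem}\label{ZJ}
Assume that $p_{W'}$ is a unit for each proper standard parabolic subgroup $W'$ of $W$. Then $Z/J=\Lambda/p_W\Lambda$.
\end{lem}

\begin{proof}
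The module $Z\e$ has a basis indexed by the double cosets of $W$ in $W\ltimes X$. The basis element of a double coset is the sum of the $(-1)^{l(w)}q_w^{-1}T_w$ over it. If $w$ is minimal in its double coset, then $\e T_w\e$ is, up to a unit, this basis element multiplied by $p_{W'}$, where $W'=W\cap wWw^{-1}$. The group $W'$ is a standard parabolic subgroup, and it is proper unless $w=1$.
\end{proof}

\begin{de}
A point $t\in\Hom(X,k^\times)$ is \emph{cubical} if the following hold:
\begin{itemize}
\item[(a)] its stabilizer in $W$ is trivial, and no $c_\beta$ has a pole at $t$;
\item[(b)] the roots $\beta$ with $c_\beta(t)=0$ are the simple roots $\beta_1,\dots,\beta_m$ and one further root $\beta_0=-\sum d_i\beta_i$, where all $d_i>0$;
\item[(c)] the elements $u_i=c_{\beta_i}$ form a frame of the completion $R$ of $\Lambda[X]$ at $t$.
\end{itemize}
\end{de}

\begin{prop}\label{cube}
If $t$ is cubical, then $J$ vanishes at $t$. The completion of $\mathscr S$ at the corresponding maximal ideal of $Z$ is Morita equivalent to the cubical order on $\Delta=\{0,\dots,m\}$, and the lower right corner corresponds to the subset $\Delta$.
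\end{prop}

\begin{proof}
By (a), the completion of $Z$ is $R$. The completion of $\Lambda[X]$ over $Z$ is $\prod_{w\in W}R\,1_w$, where $f1_w={}^wf\cdot1_w$ for $f\in\Lambda[X]$. The skew group ring of this product is the matrix ring $\operatorname{Mat}_W(R)$. By \eqref{bern}, the completion $\widehat\cH$ is the subring generated by the diagonal matrices and by the elements
$$\iota_sc_\alpha1_w=c_{w\alpha}\cdot1_{ws}\,\iota_s\,1_w .$$
In other words, crossing a wall from a chamber where $\beta$ is positive to a chamber where it is negative contributes the factor $c_\beta$.

Every gallery from $w$ to $w'$ makes such a crossing for each $\beta\in w\Phi^+\smallsetminus w'\Phi^+$, and a minimal gallery makes no other crossing. Put $I(w)=\{i\mid\beta_i\in w\Phi^+\}$. By (b), $\widehat\cH$ consists of the matrices whose $(w',w)$-entry lies in $u_{I(w)\smallsetminus I(w')}R$. The only linear relation between the $\beta_i$ has positive coefficients. Therefore the sets $I(w)$ are exactly the non-empty proper subsets of $\Delta$.

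Since $\e(T_s+1)=0$, we have $\e\iota_s=-\e$. Comparing the coefficients of $\iota_{w_0}$ gives
$$\e=q_{w_0}^{-1}\Big(\prod_{\beta>0}c_{-\beta}\Big)\sum_{w\in W}(-1)^{l(w)}\iota_w .$$
Thus $\e$ is the product of a column and a row. The entries of the row are $\pm1$, and the $w'$-entry of the column is a unit multiple of $u_{\Delta\smallsetminus I(w')}$.

Now $\cH\e=\Lambda[X]\e$ and $\varepsilon\cH=\varepsilon\Lambda[X]$. Hence $\widehat{\mathscr S}$ is obtained from $\widehat\cH$ by adding one index $*$, with $I(*)=\Delta$, and keeping the same rule for the entries. Removing repeated indices leaves the cubical order. We also see that $JR=(u_0,\dots,u_m)$, which is a proper ideal.
\end{proof}

\section{The Brauer tree and the affine Dynkin diagram}

\subsection{The branches}

For $\theta\in\Theta$ put $m_\theta=|\Delta_\theta|-1$. Let $\zeta_\theta\in\Lambda$ be the root of unity of order prime to $\ell$ which is congruent to $q^{h\theta}$. This makes sense because $2h\theta=0$. Lusztig's table \cite[7.3]{Lu1} can be summarized as follows; the same role of the marks is familiar from \cite{Lu3}.

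\begin{fait}\label{eigen}
The eigenvalues of Frobenius on the cohomology of the Coxeter variety of $G$ are the numbers
$$\zeta_\theta\,q^{(r-m_\theta)/2+j}\qquad(\theta\in\Theta,\ 0\le j\le m_\theta).$$
The corresponding eigenspace lies in degree $r+j$ and affords an irreducible character $\chi_{\theta,j}$. For fixed $\theta$, these characters lie in the Harish-Chandra series of a cuspidal unipotent pair $(L_\theta,\kappa_\theta)$ of corank $m_\theta$, and $\chi_{\theta,0}$ corresponds to the sign character of the Hecke algebra. Distinct $\theta$ give distinct series.
\end{fait}

The group $L_0$ is a torus. If $\theta$ has order $2$ and $m_\theta>0$, then $L_\theta$ has type $D_4$ in the simply laced case and type $B_2$ otherwise. If $\theta$ has order $3$ or $4$ and $m_\theta>0$, then $L_\theta$ has type $E_6$ or $E_7$ respectively.

The principal block of $\Lambda G$ has a cyclic defect group, whose order is the $\ell$-part of $q^h-1$. It consists of the $\chi_{\theta,j}$ and of the exceptional characters, which are cuspidal and not unipotent. The other unipotent characters have defect zero. We refer to \cite[\S2]{Du} and \cite{BMM} for these facts.

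\begin{thm}[\cite{Du,DR}]\label{tree}
The Brauer tree consists of the lines $\chi_{\theta,0},\dots,\chi_{\theta,m_\theta}$, each joined to the exceptional vertex at $\chi_{\theta,0}$. The cyclic order of the branches is obtained by writing the eigenvalues as powers of $q$ modulo $\ell$.
\end{thm}

The exponents attached to the branch $\theta$ form an interval of $\Z/h\Z$ centred at $h\theta+r/2$, and these intervals are disjoint. The cyclic order of the branches is therefore that of $\Theta$ in $\mathbb Q/\Z$. Its orientation will not matter, since $\Delta_{-\theta}=\Delta_\theta$.

\subsection{The exceptional vertex}

Let $P_\theta$ be the indecomposable projective $\Lambda G$-module attached to the edge between $\chi_{\theta,0}$ and the exceptional vertex. Let $Q$ be the cyclic quiver on $\Theta$. Denote by $\delta\in\Lambda Q$ the sum of its arrows, and put $z=\delta^{|\Theta|}$.

\begin{lem}\label{star}
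There is a monic polynomial $\mu$ with $\mu(0)\Lambda=(q^h-1)\Lambda$ such that
$$\End_G\Big(\bigoplus_\theta P_\theta\Big)\simeq\Lambda Q/(\delta\mu(z))=\Lambda^\Theta\times_{\bL^\Theta}\mathscr N,\qquad \mathscr N=\Lambda Q/(\mu(z)).$$
The factor $\Lambda^\Theta$ is afforded by the $\chi_{\theta,0}$, and $\mathscr N$ by the exceptional characters.
\end{lem}

\begin{proof}
Let $\deg\mu$ be the number of exceptional characters. By Theorem \ref{tree}, the reduction of the endomorphism ring is a quotient of $kQ$, with basis the paths of length at most $|\Theta|\deg\mu$. Lift the arrows to $\Lambda$. They vanish on the unipotent constituents: this is automatic if $|\Theta|>1$, and otherwise we subtract a scalar.

The central element $z$ acts on each exceptional character by a scalar. Let $\mu$ be the polynomial with these scalars as roots. Then $\delta\mu(z)=0$, and a comparison of ranks gives the presentation.

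The scalars $\lambda$ such that $\lambda$ times the projection onto $\chi_{\theta,0}$ preserves $P_\theta$ form the ideal $\mu(0)\Lambda$. Since $\End_G(P_\theta)$ is a symmetric algebra, this ideal is generated by the Schur element $|G|/\chi_{\theta,0}(1)$. The latter has the same valuation as the order of the defect group.
\end{proof}

Put $E=\Lambda[z]/(\mu)$, so that $E/zE=\bL$. The order $\mathscr N$ is the ring of matrices of size $|\Theta|$ over $E$ which are triangular modulo $z$. In particular it depends only on $|\Theta|$ and on the pair $(E,zE)$.

\subsection{The Hecke algebra of a branch}

In this subsection we assume that $m_\theta>0$. Then $L_\theta$ is an $\ell'$-group. Harish-Chandra induction of a lattice affording $\kappa_\theta$ therefore gives a projective $\Lambda G$-module $M_\theta$. We set
$$\cM_\theta=\ind M_\theta,\qquad \cH_\theta=\End_\cG(\cM_\theta),\qquad H_\theta=\End_G(M_\theta).$$

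By \cite{Mo} and \cite[\S1, \S7]{Lu3}, $K\cH_\theta$ is an affine Hecke algebra, and each $T_w$ is supported on a single double coset. The parameter of a simple affine reflection is computed in the reductive quotient of the corresponding parahoric subgroup. It is $q^3$ for $B_2\subset B_3$ or $C_3$, $q^4$ for $D_4\subset D_5$, $q^9$ for $E_6\subset E_7$, $q^{15}$ for $E_7\subset E_8$, and $q$ in the remaining cases.

The $T_w$ form a $\Lambda$-basis of $\cH_\theta$. Indeed, for a simple affine reflection $s$, a generator of $KT_s\cap\cH_\theta$ is an automorphism of $\cM_\theta$ by \cite{HL}. Its eigenvalues are then units, so it is a unit multiple of $T_s$. The same holds for the elements of length zero, which have finite order. Consequently each $T_w$ is an automorphism of $\cM_\theta$, and hence generates $KT_w\cap\cH_\theta$.

We use the notation of \S\ref{hecke} with an index $\theta$. In the following cases, $X$ is the weight lattice and $L^*=L$. We denote by $\hgt$ the linear form on $X$ with $\hgt(\alpha)=a(\alpha)$ for $\alpha$ simple, and by $\tilde\alpha$ the highest root.
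$$\begin{array}{c|c|c|c|c|c|c}
\G&L_\theta&\Phi&L(\text{long})&L(\text{short})&\hgt(\tilde\alpha)&h\\ \hline
\text{any}&\text{torus}&\text{coroots}&1&1&h-1&h\\
B_r&B_2&C_{r-2}&3&1&2r-3&2r\\
D_r&D_4&C_{r-4}&4&1&2r-6&2r-2\\
E_6&D_4&A_2&4&-&8&12\\
E_7&D_4&B_3&4&1&14&18\\
E_7&E_6&A_1&9&-&9&18\\
E_8&D_4&F_4&4&1&26&30\\
E_8&E_6&G_2&9&1&21&30
\end{array}$$
In the three remaining cases, $\Phi$ has type $B_m$ and $X=\bigoplus\Z\epsilon_j$ is its root lattice.
$$\begin{array}{c|c|c|c|c|c|c}
\G&L_\theta&m&L(\text{long})&(L,L^*)(\text{short})&\hgt(\epsilon_1),\dots,\hgt(\epsilon_m)&h\\ \hline
C_r&B_2&r-2&1&(3,1)&r-1,\dots,3,2&2r\\
F_4&B_2&2&3&(3,1)&5,\,2&12\\
E_8&E_7&1&-&(15,1)&8&30
\end{array}$$

\begin{prop}\label{point}
The point $t_\theta:x\mapsto q^{-\hgt(x)}$ of $\Hom(X,k^\times)$ is cubical.
\end{prop}

\begin{proof}
The form $\hgt$ takes its values in $\frac12\Z$, so $t_\theta$ is well defined.

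Consider the first table. There, $c_\beta$ has a pole at $t_\theta$ if and only if $\hgt(\beta)\equiv0$ modulo $h$, and a zero if and only if $\hgt(\beta)\equiv L(\beta)$. The support of a positive root $\beta$ contains a simple root of the same length. Together with the table, this gives
$$L(\beta)\le\hgt(\beta)\le\hgt(\tilde\alpha)=h-L(\tilde\alpha)\le h-L(\beta).$$
The first inequality is an equality only for simple roots, and $\hgt(\beta)=h-L(\beta)$ only for $\beta=\tilde\alpha$. So there are no poles, and (b) holds with $\beta_0=-\tilde\alpha$. Since $X$ is the weight lattice, the stabilizer of $t_\theta$ is generated by the reflections $s_\beta$ with $t_\theta(\beta)=1$ \cite{St}. It is therefore trivial.

In the second table, the integers $\hgt(\epsilon_j)$ are distinct and lie strictly between $0$ and $h/2$. This gives (a). A long positive root satisfies $L(\beta)\le\hgt(\beta)<h-L(\beta)$, with equality only if it is simple. For a short root $\beta$, the function $c_\beta$ vanishes at $t_\theta$ if and only if $\hgt(\beta)$ is congruent to $a$ or to $b+h/2$. These two classes are those of $\hgt(\epsilon_m)$ and $-\hgt(\epsilon_1)$. Hence (b) holds with $\beta_0=-\epsilon_1$.

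In all cases, $c_{\beta_i}$ is a unit multiple of a single factor $v_i=\lambda_iY^{\beta_i}-1$, with $\lambda_i\in\Lambda^\times$. The simple roots span a sublattice of $X$ of index prime to $\ell$. Thus $R$ is generated by the $v_i$, subject to the single relation
$$\prod_{i=0}^m(1+v_i)^{d_i}=\prod_{i=0}^m\lambda_i^{d_i}\qquad(d_0=1).$$
The right-hand side is $q^h$ in the first table and $-q^{h/2}$ in the second. The $d_i$ are prime to $\ell$, so (c) follows.
\end{proof}

\begin{lem}\label{ab}
The modules $\Hom_G(M_\theta,P_\theta)$ and $\Hom_G(P_\theta,M_\theta)$ are free of rank one, and they have generators $f$ and $g$ such that $gf=\e$. Moreover $Z_\theta/J_\theta=\bL$.
\end{lem}

\begin{proof}
The only common constituent of $M_\theta$ and $P_\theta$ is $\chi_{\theta,0}$, which corresponds to the sign character. Hence both ranks are one, and $gf\in\Lambda\e$ for any generators $f$ and $g$.

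The projective module of the edge between $\chi_{\theta,0}$ and $\chi_{\theta,1}$ is a summand of $M_\theta$. The compositions $gf$ and $fg$ are the cycles around the vertex $\chi_{\theta,0}$, and these are non-zero in the Brauer tree algebra. Therefore $gf$ is a unit multiple of $\e$, and we can rescale $g$ so that $gf=\e$. For the same reason, $fg$ is a unit multiple of $\mu(z)$. It acts on $\chi_{\theta,0}$ by $p_W$, so that $p_W\Lambda=(q^h-1)\Lambda$.

A proper parabolic subalgebra of $H_\theta$ is the endomorphism ring of a lattice for an $\ell'$-group. It therefore contains the idempotent of its sign character, and Lemma \ref{ZJ} applies.
\end{proof}

\section{The principal block of the $p$-adic group}

We set $\cP_\theta=\ind P_\theta$, and
$$\cP=\bigoplus_{m_\theta>0}\cM_\theta\oplus\bigoplus_{\theta\in\Theta}\cP_\theta,\qquad\mathscr E=\End_\cG(\cP).$$
If $m_\theta=0$ we put $\mathscr S_\theta=Z_\theta=\Lambda$ and $J_\theta=(q^h-1)\Lambda$. By Lemma \ref{ab}, there is a surjection $\mathscr S_\theta\to\bL$ for every $\theta$.

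\subsection{A progenerator and its endomorphisms}

\begin{thm}\label{global}
The module $\cP$ is a progenerator of the block of smooth $\Lambda\cG$-modules which contains the trivial module, and
$$\mathscr E\simeq\Big(\prod_{\theta\in\Theta}\mathscr S_\theta\Big)\times_{\bL^\Theta}\mathscr N .$$
\end{thm}

\begin{proof}
We first show that $\cP$ generates a direct factor. Let $x$ be a vertex and $P$ an indecomposable projective $\Lambda G_x$-module. Call $P$ \emph{relevant} if the cuspidal support of some constituent of $KP$ is associate to that of a character in the principal block of $G$. If $P$ is not relevant, there is no non-zero morphism between $\cP$ and $\ind_{\cG_x}^\cG P$, in either direction. Indeed, this holds over $K$, and the modules are torsion-free.

Assume that $P$ is relevant. The constituent in question is either unipotent or conjugate to an exceptional character. If it has positive defect, then $x$ is hyperspecial and $P$ lies in the principal block. Up to conjugation, $P$ is then some $P_\theta$ or a summand of some $M_\theta$. If it has defect zero, then $P$ is a summand of the Harish-Chandra induction of a cuspidal lattice associate to some $\kappa_\theta$ with $m_\theta>0$, and Lemma \ref{assoc} applies. In both cases $\ind_{\cG_x}^\cG P$ is a summand of $\cP$. Therefore $\cP$ is a progenerator of a direct factor, and this factor contains the trivial module.

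We now compute $\mathscr E$. Let $L$ be a proper Levi subgroup and let $P$ be $M_\theta$ or $P_\theta$. Since $L$ is an $\ell'$-group and the exceptional characters are cuspidal, $\mathrm R_L^G{}^*\mathrm R_L^GP$ is a summand of a multiple of $M_\theta$. It is zero if $m_\theta=0$. Moreover, the restrictions to $L$ attached to distinct $\theta$ have no common constituent.

By Lemma \ref{mackey}, the only morphisms between summands with distinct labels $\theta\ne\theta'$ are thus those induced from $\Hom_G(P_\theta,P_{\theta'})$. If $m_\theta=0$, the same lemma gives $\End(\cP_\theta)=\End_G(P_\theta)$. If $m_\theta>0$, it gives, in the notation of Lemma \ref{ab},
$$\Hom(\cP_\theta,\cM_\theta)=\cH_\theta\,g,\qquad\Hom(\cM_\theta,\cP_\theta)=f\,\cH_\theta,$$
$$\End(\cP_\theta)=\End_G(P_\theta)+f\,\cH_\theta\,g .$$

The module $K\cP_\theta$ is the direct sum of a unipotent part and an exceptional part. The map $f$ identifies $\varepsilon K\cM_\theta$ with the unipotent part. Under this identification $f$ becomes $\varepsilon$ and $g$ becomes $\e$. We recover in this way the two off-diagonal entries of $\mathscr S_\theta$. Furthermore, Lemma \ref{star} shows that, inside $KZ_\theta\times KE$,
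$$\End(\cP_\theta)=(\Lambda\times_{\bL}E)+(J_\theta\times0)=Z_\theta\times_{\bL}E .$$
The last equality comes from Lemma \ref{ab}. This proves the formula for $\mathscr E$, entry by entry.

Finally, the centre of $\mathscr E$ is its intersection with $\prod KZ_\theta\times KE$. It is obtained by gluing the domains $Z_\theta$ and the local ring $E$ along $\bL$. It therefore has no non-trivial idempotent, and the direct factor is a block.
\end{proof}

We record the last step of the proof.

\begin{cor}\label{centre}
The centre of the principal block is the ring of families $((z_\theta),y)\in\prod_\theta Z_\theta\times E$ whose components all have the same image in $\bL$.
\end{cor}

\begin{proof}[Proof of Theorem A]
Let $\mathfrak m$ be the kernel of the natural map from the centre to $\bL$ and then to $k$. For $m_\theta>0$, the ideal $J_\theta$ lies in a unique maximal ideal of $Z_\theta$, by Lemma \ref{ab}. By Propositions \ref{cube} and \ref{point}, this is the ideal defined by $t_\theta$. The trivial module has the weight $x\mapsto q^{\hgt(x)}$, which is conjugate to $t_0$. Hence $\mathfrak m$ is the ideal in the statement.

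The centre is noetherian, and
$$0\longrightarrow\mathscr E\longrightarrow\prod_\theta\mathscr S_\theta\times\mathscr N\longrightarrow\bL^\Theta\longrightarrow0$$
is an exact sequence of finite modules over it. It therefore remains exact after completion at $\mathfrak m$. By Proposition \ref{cube} and Lemma \ref{frame}, the completion of $\mathscr S_\theta$ is Morita equivalent to $\mathscr C_\theta$, compatibly with the maps to $\bL$. This equivalence only removes repeated summands of the completion of $\cM_\theta$, so it extends to the fibre product.

Any other maximal ideal containing $\ell$ comes from a single $Z_\theta$ with $m_\theta>0$, and it does not contain $J_\theta$. The localization of $\mathscr E$ at this ideal is that of $\mathscr S_\theta$. It is generated as an ideal by the corner $\cH_\theta$, and hence is Morita equivalent to the localization of $\cH_\theta$.
\end{proof}

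\subsection{Decomposition numbers}

The diagonal matrix units of the $\mathscr C_\theta$ give idempotents $1_{\theta,I}$ of $\mathscr B$. For $I=\Delta_\theta$, the matrix unit is paired with the corresponding vertex of $Q$. These idempotents are primitive and pairwise non-conjugate, and their sum is $1$. They define absolutely simple $k\cG$-modules $\pi_{\theta,I}$, which are all the simple modules annihilated by $\mathfrak m$.

The module $\pi_{\theta,\Delta_\theta}$ is compactly induced from the cuspidal head $S$ of $P_\theta$. Indeed, the argument of Lemma \ref{mackey} shows that $\Hom(\cP,\ind S)$ is one-dimensional.

\begin{thm}\label{decomp}
The irreducible integral $\overline K\cG$-modules of the principal block whose central character reduces to $\mathfrak m$ are the following.
\begin{itemize}
\item[$\mathrm{(i)}$] The modules compactly induced from the exceptional characters. Each of them reduces to $\sum_\theta[\pi_{\theta,\Delta_\theta}]$.
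\item[$\mathrm{(ii)}$] Modules $V(\theta,y,A)$, where $y$ is a local $\Lambda$-homomorphism from $R_\theta$ to the ring of integers of a finite extension of $K$, and $A$ is a subset of $\Delta(y)=\{i\mid y(u_i)=0\}$. The reduction of $V(\theta,y,A)$ is
$$\sum_{I\ne\varnothing,\ I\cap\Delta(y)=A}[\pi_{\theta,I}].$$
\end{itemize}
\end{thm}

\begin{proof}
We have $K\mathscr B=\prod K\mathscr C_\theta\times K\mathscr N$. The multiplicity of $\pi_{\theta,I}$ in the reduction of a module is the rank of $1_{\theta,I}$ on that module. The algebra $K\mathscr N$ is a product of matrix algebras of size $|\Theta|$, which gives (i).

Now specialize $\mathscr C_\theta$ at $y$. The corner at each $I$ is one-dimensional. The product of the generators of the $(I,I')$-entry and of the $(I',I)$-entry is $y(u_{I\smallsetminus I'}u_{I'\smallsetminus I})$. Thus $1_{\theta,I}$ and $1_{\theta,I'}$ become conjugate exactly when $I\cap\Delta(y)=I'\cap\Delta(y)$.

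There is one simple module for each conjugacy class. An idempotent has rank $1$ on it if it belongs to the class, and rank $0$ otherwise. Since $\sum u_i=q^h-1$, the subset $\Delta(y)$ is proper. Hence every $A\subset\Delta(y)$ comes from a non-empty $I$.
\end{proof}

\begin{exemple}
Take $\theta=0$ and the point $y$ with $\Delta(y)=\{1,\dots,r\}$ which is the central character of the trivial representation. The modules $V(0,y,A)$ are then the $2^r$ generalized Steinberg representations. Each of them reduces to $[\pi_{0,A}]+[\pi_{0,A\cup\{0\}}]$, except the trivial one, which reduces to $\pi_{0,\{0\}}$. The module of locally constant $k$-valued functions on the flag variety of $\cG$ is therefore multiplicity-free, of length $2^{r+1}-1$. In type $A$ this recovers the classification in \cite{Vi2,Da2}.

In the other types, the trivial module is also linked to representations with other supercuspidal supports. In type $G_2$, for instance, the seven modules $\pi_{0,I}$ are linked to the reductions of the three representations induced from $G_2[-1]$ and from the two non-real cuspidal unipotent characters. The total number of simple modules at $\mathfrak m$ is $\sum_\theta(2^{|\Delta_\theta|}-1)$. It equals $10$, $42$, $136$, $278$ and $568$ in types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$.
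\end{exemple}

\section{Towards the Langlands correspondence}

Let $\widehat\G$ be the simply connected dual group over $\Lambda$, with maximal torus $\widehat{\mathbf T}$. Let $\alpha_1,\dots,\alpha_r$ be its simple roots and $\alpha_0$ its lowest root, so that $\sum n_i\alpha_i=0$. The stack of tame Langlands parameters is the quotient by $\widehat\G$ of the scheme of pairs $(\sigma,\tau)$ with $\sigma\tau\sigma^{-1}=\tau^q$ \cite{FS,Zh1}.

The parameter of the trivial $k\cG$-module is $(\bar\sigma_0,1)$, where $\bar\sigma_0\in\widehat{\mathbf T}(k)$ is the point $x\mapsto q^{\hgt(x)}$. By Proposition \ref{point}, the centralizer of $\bar\sigma_0$ is $\widehat{\mathbf T}$. Near this parameter, the stack is therefore the quotient by $\widehat{\mathbf T}$ of the subscheme where $\sigma\in\widehat{\mathbf T}$.

Let $\mathscr R$ be the direct sum of the weight spaces in the complete local ring of this subscheme at $(\bar\sigma_0,1)$. Coherent sheaves on the formal completion of the stack are the finitely generated graded $\mathscr R$-modules \cite{AHR}.

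\subsection{Local equations}

Write $q=\xi q_1$ in $\Z_\ell$, where $\xi$ has order $h$ and $q_1\equiv1$ modulo $\ell$. Let
$$\mathscr A=\bigotimes_{i=0}^r\mathscr A_i,\qquad\mathscr A_i=\Lambda[u_i,x_i]/(u_ix_i),$$
where $u_i$ has weight $0$ and $x_i$ has weight $\alpha_i$. The part of weight zero is generated by the $u_i$ and by $z=\prod x_i^{n_i}$. We denote by $\widehat{\mathscr A}$ the ring obtained from $\mathscr A$ by extending scalars to the completion of this subring at the origin of its special fibre.

\begin{prop}\label{equations}
There is a power series $\nu$ with $\nu(0)=q^h-1$ such that
$$\mathscr R\simeq\widehat{\mathscr A}/(\rho),\qquad\rho=\prod_{i=0}^r(q_1+u_i)^{n_i}-q_1^h+\nu(z).$$
Moreover, there is an isomorphism $\Lambda[[z]]/(\nu)\simeq E$ which respects the ideals generated by $z$.
\end{prop}

\begin{proof}
Let $\sigma_0\in\widehat{\mathbf T}(\Lambda)$ be the lift of $\bar\sigma_0$ of order prime to $\ell$. Consider a pair $(\sigma_0t,\tau)$ over a finite local $\Lambda$-algebra which deforms $(\bar\sigma_0,1)$. Then $t$ and $\tau$ are $\ell$-elements. By taking suitable powers of $\sigma_0t$, we see that the defining equation is equivalent to
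$$\sigma_0\tau\sigma_0^{-1}=\tau^\xi\qquad\text{and}\qquad t\tau t^{-1}=\tau^{q_1}.$$

The first equation defines the fixed locus $\mathfrak Y$ of an automorphism of the formal neighbourhood of $1$ in $\widehat\G$, and this automorphism has order prime to $\ell$. Hence $\mathfrak Y$ is formally smooth. Its tangent space is the $\xi$-eigenspace of $\sigma_0$, which is the sum of the root spaces of $\alpha_0,\dots,\alpha_r$. Choose homogeneous coordinates $x_0,\dots,x_r$ on $\mathfrak Y$.

The map $\tau\mapsto\tau^{q_1}$ commutes with $\widehat{\mathbf T}$. It therefore sends $x_i$ to $x_i\varphi_i(z)$, for a power series $\varphi_i$ with $\varphi_i(0)=q_1$. If we put $u_i=\alpha_i(t)-\varphi_i(z)$, the second equation becomes $u_ix_i=0$ for all $i$. The centre of $\widehat\G$ has order prime to $\ell$, so the $\alpha_i(t)$ are coordinates for $t$, subject to the single relation $\prod\alpha_i(t)^{n_i}=1$. Since $u_iz=0$, this relation is $\rho=0$, with $\nu=\prod\varphi_i^{n_i}-1$.

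To prove the last assertion, let $\mathcal O$ be the completion at $1$ of the ring of class functions on $\widehat\G$. On the formal torus, the actions of the Weyl group and of $\tau\mapsto\tau^\xi$ can be linearized simultaneously. Thus $\mathcal O=\Lambda[[y_1,\dots,y_r]]$, where the $y_j$ restrict to fundamental invariants, and $\tau\mapsto\tau^\xi$ multiplies $y_j$ by $\xi^{\deg y_j}$. Only $y_r$ has degree divisible by $h$. The others vanish on $\mathfrak Y$, and we obtain a homomorphism
$$\mathcal O/(y_1,\dots,y_{r-1})\longrightarrow\Lambda[[z]]$$
which commutes with $\tau\mapsto\tau^{q_1}$.

We claim that it is an isomorphism. Over $k$, the leading terms of the $y_j$ are fundamental invariants of the Lie algebra. So it is enough to show that a sum $N$ of non-zero root vectors for $\alpha_0,\dots,\alpha_r$ is not nilpotent. Suppose that it is. Since $\bar\sigma_0$ stabilizes the line $kN$, it lies in the canonical parabolic subgroup of $N$, and so does its centralizer $\widehat{\mathbf T}$. All the $\alpha_i$ are then roots of the unipotent radical. This contradicts $\sum n_i\alpha_i=0$ and proves the claim.

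It follows that the fixed scheme of $\tau\mapsto\tau^q$ on $\operatorname{Spf}\mathcal O$ has coordinate ring $\Lambda[[z]]/(z\nu)$. By \cite{LS}, since $\ell$ is good, the endomorphism ring of the Gelfand--Graev module of $G$ is the ring of functions on the scheme of $q$-stable semisimple classes of $\widehat\G$. Under this isomorphism, the Steinberg character corresponds to the class of $1$. The summand of the Gelfand--Graev module in the principal block is $P_0$. Hence
$$\Lambda[[z]]/(z\nu)\simeq\End_G(P_0)=\Lambda[z]/(z\mu)$$
as augmented algebras. We conclude by dividing both sides by the annihilator of the augmentation ideal.
\end{proof}

\subsection{The sheaves}

We grade $\mathscr A_i$ by $\deg x_i=1$ and $\deg u_i=0$. For $y\in\mathbb Q$, let $O_i(y)$ be the graded module generated in degree $-\lfloor y\rfloor$ which is isomorphic to $\mathscr A_i$ if $y\in\Z$, and to $\mathscr A_i/(u_i)$ otherwise. For $y\in\Z$, put $O_i'(y)=O_i(y)/x_iO_i(y)$. We say that these modules have \emph{position} $y$.

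\begin{lem}\label{node}
Let $N$ and $N'$ be two of these modules, with positions $y$ and $y'$. Consider morphisms and extensions of degree zero from $N$ to $N'$.
\begin{itemize}
\item[$\mathrm{(i)}$] If $y>y'$ and $N$ is free, then all the $\Ext^j$ vanish.
\item[$\mathrm{(ii)}$] If $y\le y'$, then $\Ext^j=0$ for $j>0$.
\item[$\mathrm{(iii)}$] If $y<y'$, then $\Hom$ is $\Lambda$ when $N=O_i(y)$ and $N'=O_i(y')$, and is zero otherwise. In the first case it is generated by a power of $x_i$ and is killed by $u_i$.
\item[$\mathrm{(iv)}$] If $y=y'\notin\Z$, then $\Hom=\Lambda$. If $y=y'\in\Z$, then $\Hom$ is free of rank one over $\Lambda[u_i]$, and the generators between $O_i(y)$ and $O_i'(y)$ compose to $u_i$ in both orders.
\end{itemize}
\end{lem}

\begin{proof}
The module $N'$ lives in degrees at least $-y'$, which gives (i). The annihilators of $u_i$ and $x_i$ in $\mathscr A_i$ are $(x_i)$ and $(u_i)$ respectively, which gives (iii) and (iv).

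For (ii), we use the free resolutions whose differentials are alternately $u_i$ and $x_i$. They show that the higher extensions vanish if one of the modules is free. In the other cases, let $n$ and $n'$ be the degrees of the generators of $N$ and $N'$. If $N=\mathscr A_i/(u_i)$ and $N'=\mathscr A_i/(x_i)$, a non-zero higher extension requires $n'\ge n$. In the three other cases it requires $n'>n$. Each of these conditions forces $y'<y$.
\end{proof}

Let $\theta\in\mathbb Q$ lie over an element of $\Theta$, and let $I$ be a non-empty subset of $\Delta_\theta$. We define a $\Z^{r+1}$-graded $\mathscr A$-module by
$$N_{\theta,I}=\bigotimes_{i\in\Delta_\theta\smallsetminus I}O_i'(n_i\theta)\ \otimes\bigotimes_{i\notin\Delta_\theta\smallsetminus I}O_i(n_i\theta).$$
The grading by weights is obtained by dividing $\Z^{r+1}$ by the vector $(n_0,\dots,n_r)$. For this grading, $N_{\theta,I}$ depends only on $\theta$ modulo $\Z$. We set
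$$\mathscr F_{\theta,I}=\mathscr R\otimes_{\mathscr A}N_{\theta,I},\qquad\mathscr F=\bigoplus_{\theta\in\Theta}\ \bigoplus_{I\neq\varnothing}\mathscr F_{\theta,I}.$$
Note that $\mathscr F_{0,\Delta_0}$ is the structure sheaf. It will correspond to $\cP_0$, the summand coming from the Gelfand--Graev module.

\begin{proof}[Proof of Theorem B]
We first work over $\mathscr A$. The extensions of weight zero from $N_{\theta,I}$ to $N_{\theta',I'}$ are the direct sum of those of multidegree zero, taken over all the lifts of $\theta'$ to $\mathbb Q$. Lemma \ref{node} and the K\"unneth formula give the following contributions.
\begin{itemize}
\item If $\theta'<\theta$, everything vanishes. Indeed $I$ is not empty, so one factor of $N_{\theta,I}$ is free.
\item If $\theta'=\theta$, there are only morphisms. They form the matrices over $\Lambda[u_i\mid i\in\Delta_\theta]$ whose $(I',I)$-entry is divisible by $u_{I\smallsetminus I'}$.
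\item If $\theta'>\theta$, everything vanishes unless $I=\Delta_\theta$ and $I'=\Delta_{\theta'}$. In that case there is one copy of $\Lambda$ in degree zero, killed by all the $u_i$.
\end{itemize}
The morphisms of the third kind are given by monomials in the $x_i$. They compose like the paths of $Q$, and a full turn is multiplication by $z$. Hence $\bigoplus N_{\theta,I}$ has no higher self-extensions of weight zero. Its endomorphism ring is the fibre product, over $\Lambda^\Theta$, of $\Lambda Q$ and of the product of the matrix rings above. These statements are preserved by the flat base change to $\widehat{\mathscr A}$.

Up to a shift, $N_{\theta,I}$ is the coordinate ring of a reduced complete intersection, whose components are affine spaces over $\Lambda$ passing through the origin. The element $\rho$ has constant term $q^h-1\ne0$. It is therefore a non-zero-divisor on $\widehat{\mathscr A}$ and on each completed module $\widehat N_{\theta,I}$. Consequently $\mathscr F$ is Cohen--Macaulay, and $\mathrm R\!\End(\mathscr F)$ is the cone of multiplication by $\rho$ on the completed fibre product.

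The element $\rho$ acts by $q^h-1$ on $\Lambda^\Theta$ and by $\nu(z)$ on the completed path algebra. On the matrix ring of index $\theta$ it acts by
$$\rho_\theta=q^h\prod_{i\in\Delta_\theta}(1+u_i/q_1)^{n_i}-1 .$$
All these maps are injective. Thus $\Ext^{>0}(\mathscr F,\mathscr F)=0$, and $\End(\mathscr F)$ is the fibre product of the quotients.

The $u_i$ form a frame of $\Lambda[[u_i\mid i\in\Delta_\theta]]/(\rho_\theta)$, so the quotient of the matrix ring is $\mathscr C_\theta$ by Lemma \ref{frame}. The quotient of the completed path algebra is $\mathscr N$, by Proposition \ref{equations}. Therefore $\End(\mathscr F)\simeq\mathscr B$. The functor $-\otimes^{\mathrm L}_{\mathscr B}\mathscr F$ is then fully faithful on perfect complexes, and Theorem A completes the proof.
\end{proof}

\end{document}
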